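\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assumption}[theo]{Assumption}

\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\od}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\br}{{\bf r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
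\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sharp coupling estimates for SDEs]{Sharp coupling estimates on the Wiener space for SDEs with H\"older diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ solve a scalar stochastic differential equation whose diffusion coefficient is $\theta$-H\"older continuous, $\theta\in[1/2,1)$, and let $X^\varphi$ be its coupled version in the sense of Geiss and Ylinen. We bound $\E\sup_s|X_s-X_s^\varphi|^p$ for every coupling function $\varphi$ and every $p\in(0,\infty)$ by means of a capacity on the time axis. The bound is attained up to constants, for all $\varphi$ and $p$, by each uniformly elliptic coefficient that oscillates on all scales, for example by a Weierstrass function. This extends and sharpens the coupling theorem of Geiss and Zhou. As a consequence, the optimal Malliavin Besov smoothness of the solution in $L_p$, $p\ge2$, is $(2\theta-1)/(\theta p)$.
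\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study scalar stochastic differential equations (SDEs)
\begin{equation}\label{eqn:SDE}
X_s=\xi+\int_t^s b(u,X_u)\,\od u+\int_t^s\sigma(u,X_u)\,\od W_u,\qquad s\in[t,T],
\end{equation}
where the drift is Lipschitz and may be random, and $\sigma$ is $\theta$-H\"older continuous in space with $\theta\in[1/2,1)$. We ask how far $X$ moves when $W$ is partly replaced by an independent copy, the proportion at time $u$ being prescribed by a function $\varphi(u)\in[0,1]$. This is the coupling method of Geiss and Ylinen \cite{GY}; for recent developments see \cite{Geiss,Zhou}. The cut-off couplings $\varphi=\1_{(a,c]}$ control the $L_p$-variation of backward stochastic differential equations (BSDEs). The uniform couplings $\varphi\equiv r$ characterize the Malliavin Besov spaces.

For Lipschitz coefficients, Geiss and Zhou \cite[Theorem 5.3]{GZ} estimate the distance between $X$ and the coupled process $X^\varphi$ for every $\varphi$. Their main theorem in the H\"older case, \cite[Theorem 7.3]{GZ}, describes how an error propagates after $\varphi$ has become zero. It yields rates for the cut-off couplings, but none for the uniform ones. Here we obtain
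\begin{enumerate}[--]
\item an upper bound for all $\varphi$ and all $p\in(0,\infty)$, under the assumptions of \cite{GZ} on the coefficients, see Theorem \ref{thm:upper};
\item the reverse inequality for all $\varphi$ and $p$, for one fixed, autonomous and uniformly elliptic equation, see Theorem \ref{thm:lower};
\item the optimal Malliavin Besov smoothness of the solution, see Corollary \ref{cor:Besov}.
\end{enumerate}
For deterministic coefficients and initial values the optimal order of $\|\sup_s|X_s-X_s^\varphi|\|_{L_p}$ is as follows, where $h:=c-a$:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}\hline
 & $p<1$ & $p=1$ & $p>1$\\ \hline\hline
$\varphi=\1_{(a,c]}$ & $h^{\frac12}$ & $h^{\frac12}\ln(e+\frac1h)$ & $h^{\frac1{2p}}$\\ \hline
$\varphi\equiv r$, $\theta>\frac12$ & $r^{2-\frac1\theta}$ & $r^{2-\frac1\theta}\ln\frac er$ & $r^{(2-\frac1\theta)\frac1p}$\\ \hline
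$\varphi\equiv r$, $\theta=\frac12$ & $(\ln\frac er)^{-1}$ & $(\ln\frac er)^{-1}\ln(e+\ln\frac er)$ & $(\ln\frac er)^{-\frac1p}$\\ \hline
\end{tabular}
\end{center}
The upper bounds in the first row are stated in \cite[Corollary 7.11]{GZ} for $p<1$ and $p\ge3-2\theta$. For the remaining $p$ that corollary has weak type bounds, from which the rest of this row can also be deduced. The lower bound in \cite[Proposition 7.12]{GZ} concerns $p\ge3-2\theta$ and uses a degenerate coefficient that depends on $c$.
\medskip

The article is arranged as follows. \underline{Section \ref{sec:prelim}} fixes the setting. In \underline{Section \ref{sec:capacity}} we attach a capacity to a coupling function and compute it in the main cases. It takes over the role that $\|\varphi\|_{L_2}$ has in the Lipschitz case.
\medskip

\underline{Section \ref{sec:upper}} contains the upper bound. The use of the local time of the difference of two solutions goes back to Le Gall \cite{LeGall}. The method of Yamada and Watanabe \cite{YW} was made quantitative by Gy\"ongy and R\'asonyi \cite{GR}, whose $L_1$-rates $n^{-(\theta-1/2)}$ and $1/\ln n$ for the Euler scheme correspond to our rates with $r=n^{-\theta/2}$. To reach general $\varphi$ we decompose $X-X^\varphi$ at its last zero and show that the expected local time has finite energy. Comparisons of capacities with such decompositions are classical for Markov processes, see \cite{BPP}; we use no Markov property. The passage to moments combines Lenglart's domination \cite{Lenglart} with a good-$\lambda$ inequality in the manner of Burkholder \cite{Burkholder}.
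\medskip

In \underline{Section \ref{sec:lower}} we prove the reverse inequality. Coefficients with a lower bound on their oscillation were used by Barlow \cite{Barlow} to show that strong solutions need not exist for $\theta<1/2$. Warren and Watanabe \cite{WW} analysed time-dependent couplings of Harris flows in the regime corresponding to $\theta<1/2$; there the difference process is itself a diffusion, which is not the case here. A logarithmic lower bound for the Euler scheme with a discontinuous diffusion coefficient was recently found by Mazzonetto and Salimova \cite{MS}.
\medskip

\underline{Section \ref{sec:applications}} gives the applications to Besov spaces, to the chaos expansion, and to BSDEs.

\section{General setting and preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $A\sim_CB$ if $B/C\le A\le CB$, and $|I|$ for the length of an interval. Moreover, $\sign_0:=\1_{(0,\infty)}-\1_{(-\infty,0)}$. Throughout, $0\le t<T$ and $\theta\in[1/2,1)$ are fixed, and
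\[ \gamma:=\frac1{2-2\theta}\in[1,\infty). \]
For $p\in(0,\infty)$ we let $\Psi_p(0):=0$ and, for $z>0$,
\[ \Psi_p(z):=\begin{cases} z^p&:p\in(0,1),\\ z\ln(e+1/z)&:p=1,\\ z+z^p&:p\in(1,\infty).\end{cases} \]
This function is non-decreasing, and $\Psi_p(\lambda z)\le\lambda^{p\vee1}\Psi_p(z)$ for $\lambda\ge1$. Splitting the integral at $y=z$ shows that for each $y_1>0$ there is a $C=C(p,y_1)$ with
\begin{equation}\label{eqn:Psi}
\Psi_p(z)\sim_C z^p+\int_0^{y_1}y^{p-2}(z\wedge y)\,\od y\qquad\text{for }z\ge0.
\end{equation}

\subsection{Couplings and Besov spaces}
Let $W,W'$ be independent one-dimensional Brownian motions. We denote by $(\cF_s)$ the augmented filtration of $(W,W')$ and by $(\cF^W_s)$ that of $W$. A \emph{coupling function} is a Borel function $\varphi:[0,T]\to[0,1]$. It defines the $(\cF_s)$-Brownian motion
\[ W^\varphi_s:=\int_0^s\sqrt{1-\varphi(u)^2}\,\od W_u+\int_0^s\varphi(u)\,\od W'_u. \]
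If $F$ is a measurable functional of $W$, then $F^\varphi$ is the same functional of $W^\varphi$. The construction, also for processes and random coefficients, is given in \cite{GY} and \cite[Sections 3 and 4]{GZ}. We write $F^{(a,c]}$ if $\varphi=\1_{(a,c]}$ and $F^\br$ if $\varphi\equiv r$.

For $\alpha\ge2$, a functional $F\in L_p$ belongs to $\B_p^{\Phi_\alpha}$ if
\[ \sup_{0\le a<c\le T}(c-a)^{-1/\alpha}\|F-F^{(a,c]}\|_{L_p}<\infty. \]
For $p\in[2,\infty)$ and $(\eta,q)\in(0,1)\times[1,\infty]$ let $\B^\eta_{p,q}:=(L_p,\D_{1,p})_{\eta,q}$ be the real interpolation space between $L_p$ and the Malliavin Sobolev space. By \cite[Theorem 4.16]{GY} one has, for $F\in L_p$,
\begin{equation}\label{eqn:Besov}
F\in\B^\eta_{p,q}\iff\big(r\mapsto r^{-\eta}\|F-F^\br\|_{L_p}\big)\in L_q\Big((0,1),\frac{\od r}{r\sqrt{1-r}}\Big).
\end{equation}

\subsection{Local time and the last zero}
For a continuous semimartingale $(D_u)_{u\in[t,T]}$, Tanaka's formula reads
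\begin{equation}\label{eqn:Tanaka}
|D_u|=|D_t|+\int_t^u\sign_0(D_v)\,\od D_v+\ell_u .
\end{equation}
The symmetric local time $\ell$ is continuous and non-decreasing, $\ell_t=0$, and $\od\ell$ is carried by $\{D=0\}$, see \cite[Section VI.1]{RY}. We let
\[ D^*:=\sup_{u\in[t,T]}|D_u|\quad\text{and}\quad g_u:=\max\big(\{t\}\cup\{v\in[t,u]:D_v=0\}\big). \]
Stopping \eqref{eqn:Tanaka} at the first zero of $D$ in $[s,T]$, where $s\in(t,T]$, gives the following case of the balayage formula \cite[Section VI.4]{RY}:
\begin{equation}\label{eqn:balayage}
|D_u|\1_{\{g_u<s\}}=|D_t|+\int_t^u\1_{\{g_v<s\}}\sign_0(D_v)\,\od D_v+\ell_{u\wedge s}.
\end{equation}

\subsection{A comparison with the Gaussian case}
For a stopping time $\tau$ we write $\E_\tau$ and $\P_\tau$ for conditioning on $\cF_\tau$.

\begin{lemm}\label{lem:Gauss}
For $R>0$ there is a $c_R>0$ with the following property. Let $M$ be a continuous local martingale and $\tau\le\tau'$ finite stopping times such that $\qv M_{\tau'}-\qv M_\tau$ is bounded. If $v>0$ and $w$ are $\cF_\tau$-measurable, $\qv M_{\tau'}-\qv M_\tau\ge v^2$, and $|M_\tau-w|\le Rv$, then
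\[ \E_\tau\big[|M_{\tau'}-w|-|M_\tau-w|\big]\ge c_Rv. \]
\end{lemm}

\begin{proof}
Let $\tau''\le\tau'$ be the first time at which $\qv M-\qv M_\tau$ equals $v^2$. By the Dambis--Dubins--Schwarz theorem, $G:=(M_{\tau''}-M_\tau)/v$ is standard normal given $\cF_\tau$. Since $|M-w|$ is a submartingale between $\tau$ and $\tau'$, we can take $c_R:=\min_{|z|\le R}(\E|z+G|-|z|)>0$.
\end{proof}

\section{The capacity of a coupling function}\label{sec:capacity}

Given $\varphi$, let $\mu$ be the measure on $\R$ with density $\varphi^2\1_{[t,T]}$. For $t\le s\le u\le T$ we put
\[ \rho(s,u)=\rho(u,s)=\rho([s,u]):=(u-s)^\gamma+\mu([s,u])^{1/2}. \]
One may think of $\rho(s,u)$ as the size at time $u$ of an excursion of $X-X^\varphi$ that began at time $s$.

\begin{defi}
For a finite Borel measure $\nu$ on $[t,T]$ let
\[ U\nu(u):=\int\frac{\nu(\od s)}{\rho(s,u)}\quad\text{and}\quad\cE(\nu):=\int U\nu\,\od\nu. \]
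The \emph{capacity} of a compact interval $I\subseteq[t,T]$ is $\Cp(I):=\sup\nu(I)^2/\cE(\nu)$, where $\nu\neq0$ runs over the finite measures on $I$. Here $1/0:=\infty$, $1/\infty:=0$, and $\Cp(\emptyset):=0$. For $y\ge0$ and $p\in(0,\infty)$ we define
\begin{align*}
\kappa(y)&:=\Cp\big(\{s\in[t,T]:\rho(s,T)\ge y\}\big),\\
\cM_p(\varphi)&:=\int_0^\infty y^{p-2}\,(\kappa(y)\wedge y)\,\od y .
\end{align*}
\end{defi}

The function $\kappa$ is non-increasing, vanishes for $y>\rho(t,T)$, and satisfies $\kappa(0)=\Cp([t,T])$. We also need the closed set
\[ S:=\{u\in[t,T]:\mu([u-h,u])\le h^{2\gamma}\text{ for all }h>0\}. \]

\begin{lemm}\label{lem:cap}
Let $I\subseteq[t,T]$ be a compact interval.
\begin{enumerate}[{\rm(1)}]
\item One has $\frac38\mu(I)^{1/2}\le\Cp(I)\le\rho(I)$. If $I$ is partitioned into intervals $I_1,\ldots,I_n$, then $\Cp(I)\le\sum_j\Cp(I_j)$.
\item If $\cE(\nu)<\infty$, then $\nu(S)=0$. If $\mu(I)=0$, then $\Cp(I)=0$.
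\item If $m$ is a finite measure on $I$ with $Um\ge1$ on $I\setminus S$, then $\Cp(I)\le8m(I)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The upper bound follows from $\rho\le\rho(I)$ on $I\times I$. For the lower bound take $\nu=\mu|_I$. The substitution $s\mapsto\mu([t,s])$ gives
\[ \cE(\nu)\le\int_0^{\mu(I)}\!\!\int_0^{\mu(I)}|x-y|^{-1/2}\,\od x\,\od y=\tfrac83\mu(I)^{3/2}. \]
A measure $\nu$ on $I$ of finite energy has no atoms. Hence
\[ \nu(I)\le\sum_j\Cp(I_j)^{1/2}\cE(\nu|_{I_j})^{1/2}\le\Big(\sum_j\Cp(I_j)\Big)^{1/2}\cE(\nu)^{1/2}. \]

(2) For $s,u\in S$ we have $\rho(s,u)\le2T^{\gamma-1}|u-s|$. Thus $\nu':=\nu|_S$ satisfies $\iint|u-s|^{-1}\od\nu'\od\nu'<\infty$. Divide $[0,T]$ into $n$ intervals $I_j$ of equal length. Then
\[ \frac{\nu(S)^2}T\le\frac nT\sum_j\nu'(I_j)^2\le\iint_{|u-s|\le T/n}\frac{\nu'(\od s)\,\nu'(\od u)}{|u-s|}\to0\quad\text{as }n\to\infty. \]
If $\mu(I)=0$, the same argument applies with $I$ in place of $S$.

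(3) Let $\nu$ be a probability measure on $I$ with $E:=\cE(\nu)<\infty$. The set $F:=\{u\in I:U\nu(u)\le2E\}$ is closed by Fatou's lemma, and $\nu(F)\ge1/2$. Comparing $u\in I$ with the nearest points of $F$ to its left and right shows that $U(\nu|_F)\le4E$ on $I$. By (2) and Fubini's theorem,
\[ \tfrac12\le\nu(F\setminus S)\le\int_FUm\,\od\nu=\int U(\nu|_F)\,\od m\le4E\,m(I).\qedhere \]
\end{proof}

For $r\in(0,1]$ we let
\[ k_\theta(r):=\begin{cases}r^{2-1/\theta}&:\theta\in(1/2,1),\\ 1/\ln(e/r)&:\theta=1/2.\end{cases} \]

\begin{prop}\label{prop:explicit}
Let $I\subseteq[t,T]$ be a compact interval with $|I|>0$.
\begin{enumerate}[{\rm(1)}]
\item If $\varphi=\1_{(a,c]}$ and $[a,c]\subseteq I$, then $\Cp(I)\sim_C\sqrt{c-a}$ with $C=C(T,\theta)$.
\item If $\varphi\equiv r\in(0,1]$, then $\Cp(I)\sim_Ck_\theta(r)$ with $C=C(|I|,\theta)$.
\item If $\theta>1/2$, then for every $\varphi$ one has, with $C=C(\theta)$,
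\[ \Cp(I)\sim_C\inf\sum_{j}\Big[\|\varphi\|_{L_2(I_j)}+|I_j|^{\frac1{2-2\theta}}\Big], \]
where the infimum is over all finite partitions of $I$ into intervals $I_j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from Lemma \ref{lem:cap}(1) and (2).

(2) For the Lebesgue measure $\nu$ on $I$ and $u\in I$ we have
\[ \int_0^{|I|/2}\frac{\od h}{h^\gamma+r\sqrt h}\le U\nu(u)\le2\int_0^{|I|}\frac{\od h}{h^\gamma+r\sqrt h}. \]
Splitting at $h=r^{2/(2\gamma-1)}$ shows that both integrals are of order $1/k_\theta(r)$. The definition of $\Cp$ gives the lower bound and Lemma \ref{lem:cap}(3) the upper bound.

(3) By Lemma \ref{lem:cap}(1) the capacity is at most the infimum. For the converse, call a dyadic subinterval $Q$ of $I$ \emph{heavy} if $\mu(Q)\ge|Q|^{2\gamma}$. If $I$ is heavy, then $\rho(I)\le\frac{16}3\Cp(I)$ and we are done. Otherwise let $\cQ$ consist of the maximal heavy intervals of generation at most $n$, and put $\Sigma:=\sum_{Q\in\cQ}|Q|^\gamma$. By maximality, $\rho(Q)\le(1+2^\gamma)|Q|^\gamma$ for $Q\in\cQ$. We complete $\cQ$ to a partition by intervals of generation $n$. These are not heavy, so their total contribution is at most $2^{1+n(1-\gamma)}|I|^\gamma$, which tends to zero as $\gamma>1$. It remains to show $\Sigma\le C\Cp(I)$.

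Let $\nu_Q:=|Q|^\gamma\mu|_Q/\mu(Q)$ and $\nu:=\sum_{Q\in\cQ}\nu_Q$, so that $\nu(I)=\Sigma$. The two terms of $\rho$ give
\[ U\nu_Q(u)\le4|Q|^\gamma\mu(Q)^{-1/2}\le4\quad\text{and}\quad U\nu_Q(u)\le|Q|^\gamma\operatorname{dist}(u,Q)^{-\gamma}. \]
The measure $\nu^Q:=\sum_{Q'\in\cQ,\,|Q'|\le|Q|}\nu_{Q'}$ assigns mass at most $|Q|^\gamma$ to each dyadic interval of length $|Q|$. Therefore
\[ \cE(\nu)\le2\sum_{Q\in\cQ}\int U\nu_Q\,\od\nu^Q\le2\Big(12+2\sum_{k\ge1}k^{-\gamma}\Big)\Sigma. \]
If $\Sigma>0$, this yields $\Cp(I)\ge\Sigma^2/\cE(\nu)\ge\Sigma/C$.
\end{proof}

Unless $\varphi$ is concentrated near $T$, the quantity $\cM_p(\varphi)$ is determined by $\kappa(0)$:

\begin{lemm}\label{lem:Mp}
For $p\in(0,\infty)$ and $s\in[t,T)$ one has
\[ \frac{\kappa(0)^p}{p\,2^p}\le\cM_p(\varphi)\le C\,\Psi_p(\kappa(0))\quad\text{and}\quad\Psi_p(\Cp([t,s]))\le C'\cM_p(\varphi), \]
where $C=C(T,\theta,p)$ and $C'=C'(T-s,\theta,p)$.
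\end{lemm}

\begin{proof}
Lemma \ref{lem:cap}(1) gives $\kappa(0)\le\kappa(y)+y$. So $\kappa(y)\ge y$ for $y\le\kappa(0)/2$, which proves the first inequality. The second is \eqref{eqn:Psi} with $y_1=T^\gamma+\sqrt T\ge\rho(t,T)$. For the third we combine the first with \eqref{eqn:Psi} for $y_1=(T-s)^\gamma$, noting that $\kappa(y)\ge\Cp([t,s])$ for $y\le y_1$.
\end{proof}

\section{Coupling of SDEs -- the upper bound}\label{sec:upper}

The conditions on the coefficients are those of \cite[Assumption 7.1]{GZ}:

\begin{assumption}\label{ass:upper}
The drift $b:[t,T]\times\Omega\times\R\to\R$ is measurable for the product of the $(\cF^W_s)$-predictable and the Borel $\sigma$-algebra, $\sigma:[t,T]\times\R\to\R$ is Borel, and
\begin{align*}
|b(s,\omega,x)-b(s,\omega,y)|&\le L_b|x-y|,&|b(s,\omega,x)|&\le K_b(1+|x|),\\
|\sigma(s,x)-\sigma(s,y)|&\le L_\sigma|x-y|^\theta,&|\sigma(s,x)|&\le K_\sigma(1+|x|).
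\end{align*}
\end{assumption}

Let $p\in(0,\infty)$, let $\xi\in L_{p\vee2}$ be $\cF^W_t$-measurable, and let $X$ be a continuous $(\cF^W_s)$-adapted solution to \eqref{eqn:SDE}. By \cite[Lemma 2.7]{GZ},
\begin{equation}\label{eqn:moments}
\E\sup_{s\in[t,T]}(1+|X_s|)^p\le C(T,K_b,K_\sigma,p)\,\E(1+|\xi|)^p.
\end{equation}
By \cite[Lemma 3.3, Propositions 3.8 and 3.10]{GZ}, the process $X^\varphi$ is continuous, has the same law as $X$, and solves
\[ X^\varphi_s=\xi^\varphi+\int_t^sb^\varphi(u,X^\varphi_u)\,\od u+\int_t^s\sigma(u,X^\varphi_u)\,\od W^\varphi_u. \]
Here $b^\varphi$ is the coupled drift, which equals $b$ if $b$ is deterministic. We let
\[ \Lambda:=\int_t^T|b(u,X^\varphi_u)-b^\varphi(u,X^\varphi_u)|\,\od u. \]

\begin{theo}\label{thm:upper}
Suppose Assumption \ref{ass:upper} and $p\in(0,\infty)$. There is a constant $C=C(T,L_b,L_\sigma,K_b,K_\sigma,\theta,p)$ such that for every coupling function $\varphi$ one has
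\begin{align}
\E\sup_{s\in[t,T]}|X_s-X^\varphi_s|^p&\le C\Big[\cM_p(\varphi)\,\E(1+|\xi|)^p+\E\Psi_p\big(|\xi-\xi^\varphi|+\Lambda\big)\Big],\label{eqn:upper_p}\\
\E|X_T-X^\varphi_T|&\le C\Big[\Cp([t,T])\,\E(1+|\xi|)+\E\big(|\xi-\xi^\varphi|+\Lambda\big)\Big].\label{eqn:upper_1}
\end{align}
If $\sigma$ is bounded, the factors $\E(1+|\xi|)^p$ and $\E(1+|\xi|)$ can be omitted, with $C$ depending also on $\sup|\sigma|$.
\end{theo}

\begin{rema}
In \cite[Theorem 7.3]{GZ} it is assumed that $\varphi=0$ on $(c,T]$. Let $Z$ be the sum of $\sup_{s\in[t,c]}|X_s-X_s^\varphi|$ and the part of $\Lambda$ over $[c,T]$. For $p\ge1$ that theorem bounds the left-hand side of \eqref{eqn:upper_p} by $C\,\E[Z^p+Z^{p_\theta}]$ with $p_\theta=\min\{1,p/(3-2\theta)\}$. Theorem \ref{thm:upper} with starting time $c$ gives $C\,\E\Psi_p(Z)$, because then $\cM_p(\varphi)=0$. So $p_\theta$ can be replaced by $1$ for all $p>1$, and for $p=1$ only a logarithm is lost.
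\end{rema}

\subsection{Proof of Theorem \ref{thm:upper}}
In the next two lemmas the filtration is any one satisfying the usual conditions, and
\[ D_u=D_t+M_u+\int_t^u\beta_v\,\od v,\qquad u\in[t,T]. \]
Here $\beta$ is progressively measurable with integrable paths, and $M$ is a continuous local martingale with $M_t=0$ and
\begin{equation}\label{eqn:bracket}
\od\qv M_u\le\big(L^2|D_u|^{2\theta}+H_u^2\varphi(u)^2\big)\,\od u
\end{equation}
for a constant $L$ and a continuous, adapted, non-decreasing process $H\ge1$.

\begin{lemm}\label{lem:local_time}
There is a $C_0=C_0(L,\theta)\ge3$ such that for $s\in[t,T]$ and all stopping times $t\le\tau\le\tau'\le s$ one has
\[ \E_\tau[\ell_{\tau'}-\ell_\tau]\le\E_\tau\Big[C_0\Cp([t,s])H_{\tau'}+5\int_\tau^{\tau'}|\beta_v|\,\od v\Big]. \]
\end{lemm}

\begin{proof}
The argument is the same for all $s$, so we take $s=T$. Fix $\lambda\ge1$ with $4L^2\lambda^{2\theta-2}+\lambda^{-2}\le1/2$.
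\smallskip

(a) First let $H$ be a constant. We show that
\begin{equation}\label{eqn:constant_H}
\E\ell_T\le16\lambda H\Cp([t,T])+5\,\E\int_t^T|\beta_v|\,\od v.
\end{equation}
By stopping we may assume that $M$, $\qv M$, $\ell$ and $\int|\beta|$ are bounded. Define finite measures on $[t,T]$ by
\[ m(J):=\E\int_J\od\ell\quad\text{and}\quad m_\beta(J):=\E\int_t^T\1_{\{g_v\in J\}}|\beta_v|\,\od v. \]
Fix $t\le a<u\le T$ and put $x:=\lambda H\rho(a,u)$. Let $J=[s_0,s_1)\subseteq[a,u)$ with $s_0>t$. By \eqref{eqn:balayage} the process $N_v:=|D_v|\1_{\{g_v\in J\}}$ is continuous, vanishes for $v\le s_0$, and satisfies
\[ \od N_v=\1_{\{g_v\in J\}}\sign_0(D_v)\,\od D_v+\1_J(v)\,\od\ell_v. \]
Hence $\E N_u\ge(m-m_\beta)(J)$, and $\E N_v\le(m+m_\beta)(J)$ for all $v$.

Choose $\psi\in C^2([0,\infty))$ with $\psi=0$ on $[0,x]$, $\psi'=1$ on $[2x,\infty)$, and $0\le\psi''\le2/x$. As $\psi'(N)=0$ on $\{D=0\}$, It\^o's formula and \eqref{eqn:bracket} give
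\begin{align*}
\E\psi(N_u)&\le m_\beta(J)+\frac1x\int_a^u\P(N_v\ge x)\big(L^2(2x)^{2\theta}+H^2\varphi(v)^2\big)\,\od v\\
&\le m_\beta(J)+\frac{(m+m_\beta)(J)}{x^2}\big(4L^2x^{2\theta}(u-a)+H^2\rho(a,u)^2\big)\\
&\le m_\beta(J)+\tfrac12(m+m_\beta)(J).
\end{align*}
In the last step we used $u-a\le(x/\lambda)^{2-2\theta}$. Since $z-\psi(z)\le2x\1_{\{z>0\}}$, it follows that
\[ 2x\,\P(g_u\in J)\ge\E[N_u-\psi(N_u)]\ge\tfrac12(m-5m_\beta)(J). \]
Both sides are finite signed measures in $J$, so the inequality extends to all Borel sets $J\subseteq[a,u)\setminus\{t\}$. The positive part $\nu:=(m-5m_\beta)^+$ has no atoms, as $\nu\le m$. We conclude that
\[ \nu(J)\le4\lambda H\rho(a,u)\,\P(g_u\in J)\quad\text{for all Borel sets }J\subseteq[a,u). \]
We apply this to the disjoint intervals $J_k:=\{v\in[t,u):2^{k-1}<\rho(v,u)\le2^k\}$, $k\in\mathbb Z$, with $a=\min J_k$ whenever $J_k\ne\emptyset$. Then
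\[ \int_{[t,u)}\frac{\nu(\od v)}{\rho(v,u)}\le8\lambda H\sum_k\P(g_u\in J_k)\le8\lambda H. \]
This holds for every $u$, so that $\cE(\nu)\le16\lambda H\nu([t,T])$ by symmetry. The definition of the capacity yields $\nu([t,T])\le16\lambda H\Cp([t,T])$. As $m\le\nu+5m_\beta$, we obtain \eqref{eqn:constant_H}.
\smallskip

(b) In general, let $\tau_j:=\inf\{u\ge\tau:H_u\ge2^j\}\wedge\tau'$ for $j\ge0$, so that $\tau_0=\tau$. The process $u\mapsto D_{(u\vee\tau_j)\wedge\tau_{j+1}}$ satisfies \eqref{eqn:bracket} with the constant $2^{j+1}$, in the filtration $(\cF_{u\vee\tau_j})$. Applying (a) under $\P(\cdot|B)$ for $B\in\cF_{\tau_j}$ gives
\[ \E_{\tau_j}[\ell_{\tau_{j+1}}-\ell_{\tau_j}]\le16\lambda2^{j+1}\Cp([t,T])\1_{\{\tau_j<\tau_{j+1}\}}+5\,\E_{\tau_j}\int_{\tau_j}^{\tau_{j+1}}|\beta_v|\,\od v. \]
If $\tau_j<\tau_{j+1}$, then $H_{\tau'}\ge2^j$. Hence $\sum_j2^{j+1}\1_{\{\tau_j<\tau_{j+1}\}}\le4H_{\tau'}$, and summation over $j$ gives the claim with $C_0=64\lambda$.
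\end{proof}

\begin{lemm}\label{lem:moments}
Let $A_0:=|D_t|+6\int_t^T|\beta_v|\,\od v$ and $A:=A_0+C_0\kappa(0)H_T$. Then $\E|D_T|\le\E A$, and for $p\in(0,\infty)$ there is a $C=C(T,L,\theta,p)$ with
\[ \E(D^*)^p\le C\big[\E\Psi_p(A_0)+\cM_p(\varphi)\,\E H_T^p\big]. \]
\end{lemm}

\begin{proof}
(a) Fix $s\in[t,T]$ and let $A^s_u:=|D_t|+6\int_t^u|\beta_v|\,\od v+C_0\Cp([t,s])H_u$. By \eqref{eqn:Tanaka}, Lemma \ref{lem:local_time}, localization and Fatou's lemma, $\E_t|D_\tau|\le\E_tA^s_\tau$ for all stopping times $\tau$ with values in $[t,s]$. In particular, $\E|D_T|\le\E A$. Now let $\tau:=\inf\{u\ge t:|D_u|\vee A^s_u\ge y\}\wedge s$. On $\{A^s_t<y\}$ we have $A^s_\tau\le A^s_s\wedge y$. Therefore
\begin{equation}\label{eqn:Lenglart}
\P\Big(\sup_{u\in[t,s]}|D_u|\ge y\Big)\le\P(A^s_s\ge y)+\P(A^s_t<y,\,|D_\tau|\ge y)\le\frac2y\,\E[A^s_s\wedge y].
\end{equation}

(b) Choose $\eps\in(0,1/2]$ such that $\delta:=4L^2\eps^{2-2\theta}+\eps^2\le2^{-p-3}$. For $y>0$ define $s\in[t,T)$ by $\rho(s,T)=\eps y$ if $\eps y\le\rho(t,T)$, and let $s:=t$ otherwise. In both cases $T-s\le(\eps y)^{2-2\theta}$. Let $\tau_i:=\inf\{u\ge t:|D_u|\ge iy\}$, $i=1,2$. On the event
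\[ G:=\Big\{D^*\ge2y,\ A\le\eps y,\ \sup_{u\in[t,s]}|D_u|<y\Big\} \]
we have $s<\tau_1<\tau_2\le T$ and $|M_{\tau_2}-M_{\tau_1}|\ge y/2$. Lemma \ref{lem:cap}(1) gives $H_T\mu([t,T])^{1/2}\le A$, so on $G$ also
\[ \qv M_{\tau_2}-\qv M_{\tau_1}\le L^2(2y)^{2\theta}(\eps y)^{2-2\theta}+(\eps y)^2\le\delta y^2. \]
We stop $M-M_{\tau_1}$ when its quadratic variation exceeds $\delta y^2$. Doob's inequality then gives $\P(G)\le4\delta\,\P(\tau_1\le T)\le2^{-p-1}\P(D^*\ge y)$.

If $\eps y>\rho(t,T)$, the last condition in $G$ follows from $A\le\eps y$. Otherwise we estimate the probability that it fails by \eqref{eqn:Lenglart}, where $\Cp([t,s])=\kappa(\eps y)$. Thus
\begin{multline*}
\P(D^*\ge2y)\le2^{-p-1}\P(D^*\ge y)+\P(A>\eps y)\\
+\frac2y\,\E\big[A_0\wedge y+(C_0\kappa(\eps y)H_T)\wedge y\big]\1_{\{\eps y\le\rho(t,T)\}}.
\end{multline*}

(c) We integrate against $py^{p-1}\od y$ over $(0,n)$. The left-hand side gives at least $2^{-p}\E(D^*\wedge n)^p$, so the first term on the right is absorbed. With $n\to\infty$ and \eqref{eqn:Psi} we get
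\[ \E(D^*)^p\le C\Big[\E A^p+\E\Psi_p(A_0)+\E\int_0^\infty y^{p-2}\big((C_0\kappa(\eps y)H_T)\wedge y\big)\,\od y\Big]. \]
For $p\ge1$ the integral is at most $C_0\eps^{-p}H_T\cM_p(\varphi)$, and $H_T\le H_T^p$. For $p<1$ it is at most $(C_0\kappa(0)H_T)^p/(p(1-p))$. Finally, $\kappa(0)^p\le p2^p\cM_p(\varphi)$ by Lemma \ref{lem:Mp}, which also takes care of $\E A^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $Y:=X^\varphi$. The quadratic variation of $X-Y$ has the density
\begin{equation}\label{eqn:density}
\big(\sigma(u,X_u)-\sigma(u,Y_u)\big)^2+2\big(1-\sqrt{1-\varphi(u)^2}\big)\sigma(u,X_u)\sigma(u,Y_u),
\end{equation}
and $\varphi^2\le2(1-\sqrt{1-\varphi^2})\le2\varphi^2$. There is a progressively measurable $\alpha$ with $|\alpha|\le L_b$ and $b(u,X_u)-b(u,Y_u)=\alpha_u(X_u-Y_u)$. The process
\[ D_u:=e^{-\int_t^u\alpha_v\od v}(X_u-Y_u) \]
has a drift $\beta$ with $\int_t^T|\beta_v|\,\od v\le e^{L_bT}\Lambda$. It satisfies \eqref{eqn:bracket} with $L:=e^{L_bT}L_\sigma$ and
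\[ H_u:=1+2e^{L_bT}K_\sigma\sup_{v\in[t,u]}(1+|X_v|+|Y_v|). \]
If $\sigma$ is bounded, we take $H:\equiv1+2e^{L_bT}\sup|\sigma|$ instead. Since $|X-Y|\le e^{L_bT}|D|$ and $X,Y$ have the same law, Lemma \ref{lem:moments} and \eqref{eqn:moments} give the assertions.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Both estimates of Theorem \ref{thm:upper} can be reversed as soon as $\sigma$ is elliptic and nowhere better than $\theta$-H\"older, in the following uniform sense.

\begin{assumption}\label{ass:lower}
We have $b\equiv0$, and $\sigma:\R\to\R$ does not depend on time. There are positive constants $\underline\sigma,\overline\sigma,L_\sigma,\delta_\sigma$ such that $\underline\sigma\le\sigma\le\overline\sigma$, $|\sigma(x)-\sigma(y)|\le L_\sigma|x-y|^\theta$ for $x,y\in\R$, and
\[ \max_{x,y\in I}|\sigma(x)-\sigma(y)|\ge\delta_\sigma|I|^\theta\quad\text{for all compact intervals with }|I|\le1. \]
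\end{assumption}

By \cite{YW}, equation \eqref{eqn:SDE} then has a unique strong solution.

\begin{exam}
If $K>1$ satisfies $K^{1-\theta}\ge8$, then the Weierstrass function
\[ \sigma(x):=2+\sum_{n\ge1}K^{-n\theta}\cos(K^nx) \]
is admissible. We recall the classical argument. One has $K^\theta\ge8$ and $|\sigma-2|\le1/7$. H\"older continuity follows by splitting the sum where $K^{-n}$ is of order $|x-y|$. Given $I$ with $0<|I|\le1$, let $n\ge1$ be minimal with $2\pi K^{-n}\le|I|$. Then $I$ contains two consecutive multiples of $\pi K^{-n}$. Between them the $n$-th term changes by $2K^{-n\theta}$, and the sum of the others by at most
\[ K^{-n\theta}\Big(\frac\pi{K^{1-\theta}-1}+\frac2{K^\theta-1}\Big)\le K^{-n\theta}. \]
So we can take $\delta_\sigma=(2\pi K)^{-\theta}$.
\end{exam}

\begin{theo}\label{thm:lower}
Suppose Assumption \ref{ass:lower} and $p\in(0,\infty)$. There is a constant $C=C(t,T,\underline\sigma,\overline\sigma,L_\sigma,\delta_\sigma,\theta,p)$ such that for every coupling function $\varphi$ and every $\cF^W_t$-measurable $\xi\in L_{p\vee2}$ one has
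\begin{align}
\E\sup_{s\in[t,T]}|X_s-X^\varphi_s|^p&\sim_C\cM_p(\varphi)+\E\Psi_p(|\xi-\xi^\varphi|),\label{eqn:lower_p}\\
\E|X_T-X^\varphi_T|&\sim_C\Cp([t,T])+\E|\xi-\xi^\varphi|.\label{eqn:lower_1}
\end{align}
For $p>1$ the left-hand side of \eqref{eqn:lower_p} can be replaced by $\E|X_T-X_T^\varphi|^p$.
\end{theo}

\subsection{Proof of Theorem \ref{thm:lower}}
By conditioning on $\cF_t$ we may assume that $X$ and $Y:=X^\varphi$ are the solutions driven by $W$ and $W^\varphi$ with arbitrary deterministic initial values. No constant below depends on these values or on $\varphi$. We continue the Brownian motions and both solutions beyond $T$, with $\varphi:=0$ there. By \eqref{eqn:density} the martingale $D:=X-Y$ satisfies
\begin{equation}\label{eqn:bracket_lower}
(\sigma(X_u)-\sigma(Y_u))^2+\underline\sigma^2\varphi(u)^2\le\frac{\od\qv D_u}{\od u}\le2\overline\sigma^2 .
\end{equation}
It also satisfies \eqref{eqn:bracket} with $L=L_\sigma$ and $H\equiv1+2\overline\sigma$. For a finite stopping time $\tau\ge t$ and $y>0$ let
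\[ \zeta(\tau,y):=\inf\{u\ge\tau:|D_u|\notin(0,y)\}. \]
The first term in \eqref{eqn:bracket_lower} may vanish when $D_u\ne0$. The next lemma shows that on average it still acts like $|D_u|^{2\theta}$.

\begin{lemm}\label{lem:exit}
There are $y_0,C>0$ such that $\E_\tau[\zeta(\tau,y)-\tau]\le Cy^{1/\gamma}$ for all finite stopping times $\tau\ge t$ and all $y\in(0,y_0]$.
\end{lemm}

\begin{proof}
Fix an integer $R\ge1$ with $\delta_\sigma R^\theta\ge3L_\sigma$. Put $y_0:=1/(2R)$ and $z:=|D_\tau|$.
\smallskip

(a) We claim that on $\{0<z\le1/R\}$ one has
\begin{equation}\label{eqn:averaging}
V:=\E_\tau\big[\qv D_{\tau+z^2}-\qv D_\tau\big]\ge c_1z^{2+2\theta}
\end{equation}
for some $c_1>0$. Consider the points $x_j:=X_\tau+jD_\tau$, $j=0,\ldots,R$. Assumption \ref{ass:lower} for the interval spanned by them gives
\[ 3L_\sigma z^\theta\le\delta_\sigma(Rz)^\theta\le2L_\sigma z^\theta+R\max_{1\le j\le R}|\sigma(x_j)-\sigma(x_{j-1})|. \]
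So there is an $\cF_\tau$-measurable index $j$ with $|\sigma(x_j)-\sigma(x_{j-1})|\ge L_\sigma z^\theta/R$. Fix $\eps\in(0,1)$ with $\eps^\theta+(2\eps)^\theta\le1/(2R)$. The occupation times formula, Tanaka's formula and Lemma \ref{lem:Gauss} with $v=\underline\sigma z$ yield, for some $c_2>0$,
\begin{multline*}
\E_\tau\int_\tau^{\tau+z^2}\1_{\{|X_u-x_j|\le\eps z\}}\,\od u\\
\ge\frac1{\overline\sigma^2}\int_{x_j-\eps z}^{x_j+\eps z}\E_\tau\big[|X_{\tau+z^2}-w|-|X_\tau-w|\big]\,\od w\ge c_2z^2.
\end{multline*}
Let $G$ be the event that $|D_u-D_\tau|\le\eps z$ for all $u\in[\tau,\tau+z^2]$. Doob's inequality gives $\P_\tau(G^c)\le V/(\eps z)^2$. On $G$, the relation $|X_u-x_j|\le\eps z$ implies $|Y_u-x_{j-1}|\le2\eps z$, and hence $|\sigma(X_u)-\sigma(Y_u)|\ge L_\sigma z^\theta/(2R)$. By \eqref{eqn:bracket_lower},
\[ V\ge\Big(\frac{L_\sigma}{2R}\Big)^2z^{2\theta}\big(c_2z^2-\eps^{-2}V\big). \]
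As $z\le1$, this proves \eqref{eqn:averaging}.
\smallskip

(b) Suppose $0<z\le y_0$, and let $\zeta$ be the first time after $\tau$ at which $|D|$ leaves $(z/2,2z)$. Put $\tau_0:=\tau$ and $\tau_{n+1}:=\tau_n+D_{\tau_n}^2$ as long as $\tau_n<\zeta$. Let $N\le\infty$ be the number of these steps. Each step lasts at most $4z^2$. We sum \eqref{eqn:averaging} over the steps and use the upper bound in \eqref{eqn:bracket_lower} for the last one:
\[ c_1(z/2)^{2+2\theta}\,\E_\tau N\le\E_\tau[\qv D_\zeta-\qv D_\tau]+8\overline\sigma^2z^2\le(1+8\overline\sigma^2)z^2. \]
Therefore $\E_\tau[\zeta-\tau]\le4z^2\,\E_\tau N\le C'z^{2-2\theta}$.
\smallskip

(c) We may assume $0<z<y$. Let $\zeta_0:=\tau$ and $z_n:=|D_{\zeta_n}|$, where $\zeta_{n+1}$ is the first time after $\zeta_n$ at which $|D|$ leaves $(z_n/2,2z_n)$. We stop at the first index $N'\le\infty$ with $z_{N'}\ge y$. Since $D$ is a martingale, $z_n$ is doubled with conditional probability $1/3$ and halved otherwise. Let $\alpha:=1-\theta$. By strict concavity, $q:=\frac132^\alpha+\frac232^{-\alpha}<1$, and
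\[ \E_\tau\big[z_n^\alpha\1_{\{n<N'\}}\big]\le q^ny^\alpha. \]
With $\zeta_\infty:=\lim_n\zeta_n$, step (b) gives
\[ \E_\tau[\zeta_{N'}-\tau]\le C'\sum_{n\ge0}\E_\tau\big[z_n^{2\alpha}\1_{\{n<N'\}}\big]\le\frac{C'}{1-q}\,y^{2\alpha}. \]
On $\{N'=\infty\}$ we have $z_n\to0$ a.s., so that $D_{\zeta_\infty}=0$. In either case $\zeta(\tau,y)\le\zeta_{N'}$. As $2\alpha=1/\gamma$, the lemma follows.
\end{proof}

\begin{lemm}\label{lem:survival}
There is a non-increasing $\chi:(0,\infty)\to(0,\infty)$ with $\lim_{v\to\infty}\chi(v)=0$ such that for $s\ge t$, $h>0$ and $y\in(0,y_0]$ one has
\begin{equation}\label{eqn:undecided}
\P_s(\zeta(s,y)>s+h)\le\chi(hy^{-1/\gamma})\,\frac{|D_s|}y .
\end{equation}
Moreover, there is a $C>0$ such that for $h\in(0,T]$,
\begin{equation}\label{eqn:survival}
\P_s(D\text{ has no zero in }[s,s+h])\le Ch^{-\gamma}|D_s|.
\end{equation}
\end{lemm}

\begin{proof}
Iterating Lemma \ref{lem:exit} with Markov's inequality gives a $c_3>0$ with
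\[ \P_\tau(\zeta(\tau,y)>\tau+h)\le2\exp(-c_3hy^{-1/\gamma}). \]
Let $\alpha:=1/(2\gamma)$, $\zeta_k:=\zeta(s,2^{-k}y)$ and $h_k:=(1-2^{-\alpha})2^{-k\alpha}h$ for $k\ge0$. We have $\zeta_k=s$ for large $k$, and $\sum_kh_k=h$. So $\zeta_0>s+h$ implies $\zeta_k-\zeta_{k+1}>h_k$ for some $k$.

The inequality $\zeta_k>\zeta_{k+1}$ requires $|D_{\zeta_{k+1}}|\ge2^{-k-1}y$. By optional stopping this has $\P_s$-probability at most $2^{k+1}|D_s|/y$. Since $\zeta_k=\zeta(\zeta_{k+1},2^{-k}y)$, conditioning at time $\zeta_{k+1}$ yields \eqref{eqn:undecided} with
\[ \chi(v):=\sum_{k\ge0}2^{k+2}\exp\big(-c_3(1-2^{-\alpha})2^{k\alpha}v\big). \]
For \eqref{eqn:survival} take $y:=y_0(h/T)^\gamma$. If there is no zero in $[s,s+h]$, then $\zeta(s,y)>s+h$ or $|D_{\zeta(s,y)}|\ge y$. The second event has $\P_s$-probability at most $|D_s|/y$.
\end{proof}

\begin{lemm}\label{lem:cap_lower}
There is a $c_4>0$ such that $\E|D_s|\ge c_4\Cp([t,s])$ for all $s\in[t,T]$.
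\end{lemm}

\begin{proof}
Let $m(J):=|D_t|\1_J(t)+\E\int_J\od\ell$. By \eqref{eqn:Tanaka} and \eqref{eqn:balayage},
\begin{equation}\label{eqn:m}
\E\big[|D_v|\1_{\{g_v\in J\}}\big]=m(J)\quad\text{for all Borel sets }J\subseteq[t,v].
\end{equation}
In particular, $\E|D_s|=m([t,s])$. By Lemma \ref{lem:cap}(3) it suffices to prove
\begin{equation}\label{eqn:potential}
1\le C\int_{[t,u]}\frac{m(\od v)}{\rho(v,u)}\quad\text{for all }u\in[t,T]\setminus S.
\end{equation}
For such a $u$ let $h:=\sup\{h'>0:\mu([u-h',u])>(h')^{2\gamma}\}\in(0,\infty)$. Put $x:=h^\gamma$ and $a:=(u-h)\vee t$. Then $\mu([a,u])=x^2$, and
\begin{equation}\label{eqn:rho_bound}
\rho(v,u)\le2(h')^\gamma\quad\text{whenever }h'\ge h\text{ and }v\in[u-h',u]\cap[t,T].
\end{equation}
By \eqref{eqn:bracket_lower} we have $\qv D_u-\qv D_a\ge\underline\sigma^2x^2$. So Lemma \ref{lem:Gauss} gives a $c_5>0$ with
\[ c_5x\,\P(|D_a|\le x)\le\E[|D_u|-|D_a|]\le m([a,u]). \]
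We split the complementary event according to $g_a$. Let
\[ J_*:=[a-h,u]\cap[t,T]\quad\text{and}\quad J_k:=[a-2^{k+1}h,a-2^kh)\cap[t,T],\quad k\ge0. \]
From \eqref{eqn:m} we get $\P(|D_a|>x,\,g_a\in J_*)\le m(J_*)/x$. If $J_k\ne\emptyset$ and $a_k:=a-2^kh$, then $g_a\in J_k$ means that $g_{a_k}\in J_k$ and that $D$ has no zero in $[a_k,a]$. So \eqref{eqn:survival} and \eqref{eqn:m} give $\P(g_a\in J_k)\le C(2^kh)^{-\gamma}m(J_k)$. Adding up,
\[ 1\le\Big(1+\frac1{c_5}\Big)\frac{m(J_*)}{h^\gamma}+C\sum_{k\ge0}\frac{m(J_k)}{(2^kh)^\gamma}. \]
By \eqref{eqn:rho_bound}, $\rho(\cdot,u)\le2(2h)^\gamma$ on $J_*$ and $\rho(\cdot,u)\le2(2^{k+2}h)^\gamma$ on $J_k$. These sets are disjoint, so \eqref{eqn:potential} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The upper bounds are contained in Theorem \ref{thm:upper}, and the last assertion follows from Doob's inequality. The lower bound in \eqref{eqn:lower_1} follows from Lemma \ref{lem:cap_lower} and $\E|D_T|\ge|D_t|$.

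For \eqref{eqn:lower_p}, fix $\eps>0$ so small that $\eps(T^\gamma+\sqrt T)\le y_0$, $\chi((2\eps)^{-1/\gamma})\le1/2$, and $8\eps^2\le\underline\sigma^2$. We show that for some $c_6>0$,
\begin{equation}\label{eqn:tail}
\P(D^*\ge\eps y)\ge c_6\min\Big\{1,\frac{|D_t|+\kappa(y)}y\Big\}\quad\text{for }0<y\le\rho(t,T).
\end{equation}
We may assume $|D_t|<\eps y$. Define $s\in[t,T)$ by $\rho(s,T)=y$, so that $\kappa(y)=\Cp([t,s])$. Let $\tau:=\inf\{u\ge t:|D_u|\ge\eps y\}$.
\smallskip

(a) On $\{\tau>s\}$ put $z:=|D_s|$ and $\zeta:=\zeta(s,\eps y)$. Optional stopping gives
\[ \P_s(|D_\zeta|=\eps y)=\frac z{\eps y}\quad\text{and}\quad\E_s[\qv D_\zeta-\qv D_s]\le z\eps y. \]
We claim that $\P_s(\zeta>T)\le z/(2\eps y)$. If $(T-s)^\gamma\ge y/2$, this is \eqref{eqn:undecided}. Otherwise $\mu([s,T])\ge y^2/4$. Then $\zeta>T$ forces $\qv D_\zeta-\qv D_s\ge\underline\sigma^2y^2/4$, and the claim follows from Markov's inequality. Consequently $\P_s(\tau\le T)\ge z/(2\eps y)$ on $\{\tau>s\}$. On $\{\tau\le s\}$ this probability is one and $|D_\tau|=\eps y$. Hence
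\[ \P(\tau\le T)\ge\frac{\E|D_{s\wedge\tau}|}{2\eps y}. \]

(b) Lemmas \ref{lem:cap_lower} and \ref{lem:local_time} give
\[ c_4\kappa(y)\le\E|D_s|=\E|D_{s\wedge\tau}|+\E[\ell_s-\ell_{s\wedge\tau}]\le\E|D_{s\wedge\tau}|+C_0H\kappa(y)\P(\tau<s). \]
So either $\P(\tau<s)\ge c_4/(2C_0H)$ or $\E|D_{s\wedge\tau}|\ge c_4\kappa(y)/2$. Together with $\E|D_{s\wedge\tau}|\ge|D_t|$ and (a), this proves \eqref{eqn:tail}.
\smallskip

Integrating \eqref{eqn:tail} gives
\[ \E(D^*)^p\ge c_6\,p\,\eps^p\int_0^{\rho(t,T)}y^{p-2}\big((|D_t|+\kappa(y))\wedge y\big)\,\od y. \]
The integral dominates $\cM_p(\varphi)$. It also dominates the integral in \eqref{eqn:Psi} for $z=|D_t|$ and $y_1=(T-t)^\gamma$. As $D^*\ge|D_t|$, the lower bound in \eqref{eqn:lower_p} follows.
\end{proof}

\section{Applications to Besov spaces and BSDEs}\label{sec:applications}

In this section we suppose Assumption \ref{ass:upper} with $t=0$, $\xi=x_0\in\R$ and a deterministic drift, so that $\Lambda=0$. Constants do not depend on $a$, $c$, $r$ or $n$. The first corollary gives the table in the introduction.

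\begin{coro}\label{cor:rates}
For $p\in(0,\infty)$, $0\le a<c\le T$ and $r\in(0,1]$ one has
\begin{align*}
\E\sup_{s\in[0,T]}|X_s-X_s^{(a,c]}|^p&\le C\,\Psi_p(\sqrt{c-a}),\\
\E\sup_{s\in[0,T]}|X_s-X_s^\br|^p&\le C\,\Psi_p(k_\theta(r)).
\end{align*}
Under Assumption \ref{ass:lower} both inequalities can be reversed, the first one for $c\le T/2$. For $p>1$ this remains true with the terminal value in place of the supremum.
\end{coro}

\begin{proof}
Combine Theorems \ref{thm:upper} and \ref{thm:lower} with Proposition \ref{prop:explicit} and with Lemma \ref{lem:Mp} for $s=T/2$.
\end{proof}

\begin{coro}\label{cor:Besov}
Let $\eta_p:=(2\theta-1)/(\theta p)$.
\begin{enumerate}[{\rm(1)}]
\item For $p>1$ one has $X_T\in\B_p^{\Phi_{2p}}$. Under Assumption \ref{ass:lower}, $X_T\in\B_p^{\Phi_\alpha}$ if and only if $\alpha\ge2p$.
\item For $p\ge2$ and $\theta>1/2$ one has $X_T\in\B^{\eta_p}_{p,\infty}$.
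\item Under Assumption \ref{ass:lower}, let $p\ge2$ and $(\eta,q)\in(0,1)\times[1,\infty]$. Then $X_T\in\B^\eta_{p,q}$ if and only if $\eta<\eta_p$ or $(\eta,q)=(\eta_p,\infty)$.
\end{enumerate}
\end{coro}

\begin{proof}
Insert Corollary \ref{cor:rates} into the definition of $\B_p^{\Phi_\alpha}$ and into \eqref{eqn:Besov}.
\end{proof}

In particular, $X_T\notin\D_{1,2}$ under Assumption \ref{ass:lower}. The example of this phenomenon in \cite[Theorem 6.1]{GZ} has a time-dependent coefficient. For $\theta=1/2$ our $X_T$ belongs to none of the spaces $\B^\eta_{p,q}$, although by \eqref{eqn:upper_1} it lies in the space $\B_1^{\Phi_2}$ studied in \cite{Geiss}.

\begin{coro}
Under Assumption \ref{ass:lower}, let $a_k$ be the squared $L_2$-norm of the projection of $X_T$ onto the $k$-th Wiener chaos. Then, for $n\ge1$,
\[ \sum_{k\ge n}a_k\sim_C\begin{cases}n^{\frac1{2\theta}-1}&:\theta\in(1/2,1),\\ 1/\ln(en)&:\theta=1/2.\end{cases} \]
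\end{coro}

\begin{proof}
By \cite[Proposition 4.1]{GZ}, $\E|X_T-X_T^\br|^2=2\sum_{k\ge1}(1-(1-r^2)^{k/2})a_k$. For $r=n^{-1/2}$ the weights are comparable to $\min\{1,k/n\}$. With $T_j:=\sum_{k\ge j}a_k$, Corollary \ref{cor:rates} therefore gives
\[ \sum_{j=1}^nT_j=\sum_{k\ge1}(k\wedge n)a_k\sim_Cw(n):=n\,k_\theta(n^{-1/2}). \]
Since $T_j$ is non-increasing, $nT_n\le Cw(n)$. Moreover, $\inf_nw(Kn)/w(n)\to\infty$ as $K\to\infty$. So for a fixed large integer $K$ we have $KnT_n\ge w(Kn)/C-Cw(n)\ge w(n)$.
\end{proof}

\begin{rema}
In \cite[Theorem 9.3]{GZ} the $L_p$-variation on $[a,c]$ of a BSDE with $\alpha$-H\"older data depends on the regularity of the forward process through the term $\|\sup_s|X_s-X_s^{(a,c]}|\|_{L_{\alpha p}}^\alpha$. By Corollary \ref{cor:rates} this term is at most $C\,\Psi_{\alpha p}(\sqrt{c-a})^{1/p}$. Hence the loss of $\eps$ in the exponent in \cite[Corollary 9.4]{GZ}, where the forward process is the Cox--Ingersoll--Ross process, disappears for $\alpha p>1$ and becomes a logarithmic factor for $\alpha p=1$.
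\end{rema}

\end{document}
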